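\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\amod}{\alpha_{\mathrm{mod}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title{The curvature matrix and a dimension-free\\ Bakry-\'Emery theorem on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
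We prove that a finite connected graph whose curvature matrices have all their eigenvalues in an interval $[K,R]$, with $K>0$, satisfies a logarithmic Sobolev inequality with constant $K/(64\log(2+R))$. Neither the degree nor the size of the graph enters, and the estimate is stable under Cartesian products. The dependence on $R$ is optimal, even for the modified logarithmic Sobolev inequality. The proof has two steps. A two-sided curvature bound forces all but $O(R^2)$ of the two-step paths through an edge to close up to squares, and squares restore the chain rule on average along the heat flow. The second step applies to every finite reversible Markov chain. It also gives a dimension-free comparison between the logarithmic Sobolev constant and its modified version, and a dimension-free criterion for cutoff under non-negative curvature.
\end{abstract}

\section{Introduction and statements of results}

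A lower bound on the Ricci curvature controls the analysis of a Riemannian manifold. The theorem of Bakry and \'Emery \cite{BE85} is a model result of this kind. If a closed weighted manifold has Ricci curvature at least $K>0$, then it satisfies a logarithmic Sobolev inequality with constant $K/2$. The constant does not depend on the dimension, and this is the reason why the theorem is so useful in probability and statistical mechanics \cite{BGL}.

The condition $CD(K,\infty)$ of Bakry and \'Emery also makes sense on graphs \cite{Sch,LY}. There it is known to imply, for example, Buser inequalities \cite{KKRT}, diameter bounds \cite{LMP}, volume bounds \cite{DLZ1} and, for bounded degree, volume doubling \cite{GHH,DLZ2}. The original theorem has been harder to transfer, because its proof uses the chain rule. Modified logarithmic Sobolev inequalities follow from other, non-linear curvature conditions \cite{EM,WZ,CMS}, but M\"unch \cite{Mun} showed that on weighted graphs they do not follow from $CD(K,\infty)$. The best positive result is due to Salez and Youssef \cite{SY}. For a graph of maximal degree $D\ge2$ it gives the logarithmic Sobolev constant $K/(33\log D)$. The degree plays the role of a dimension, so this bound deteriorates under products. It does not recover the correct order for the hypercube.

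In this paper, we remove the degree. Cushing, Kamtue, Liu and Peyerimhoff \cite{CKLP} showed that the curvature at a vertex is the smallest eigenvalue of a \emph{curvature matrix}, a discrete version of the Ricci tensor. We show that the \emph{largest} eigenvalue of this matrix governs the failure of the chain rule. With this eigenvalue in place of the degree, the Bakry-\'Emery theorem becomes dimension-free, and the resulting estimate is optimal.

We now fix the notation and describe the results.

Throughout, $G=(V,w,\mu)$ is a finite connected weighted graph with at least two vertices. The edge weights $w_{xy}\ge 0$ are symmetric with $w_{xx}=0$, and we write $x\sim y$ if $w_{xy}>0$. The vertex measure $\mu$ is a positive probability measure, and $\langle f\rangle:=\sum_x\mu_xf(x)$. The transition rates and the Laplacian are
\[
p_{xy}:=\frac{w_{xy}}{\mu_x},\qquad \Delta f(x):=\sum_y p_{xy}(f(y)-f(x)).
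\]
We put $p_*:=\min_{x\sim y}p_{xy}$. We call $G$ \emph{non-weighted} if $p_{xy}=1$ whenever $x\sim y$. In that case $\mu$ is uniform and $\Delta$ is the non-normalised Laplacian. We write $P_t=e^{t\Delta}$ for the heat semigroup, $\lambda_1$ for the spectral gap of $-\Delta$, and $S_r(x)$ for the combinatorial sphere of radius $r$ about $x$. As usual,
\begin{gather*}
\Gamma(f,g)(x):=\frac12\sum_yp_{xy}(f(y)-f(x))(g(y)-g(x)),\qquad \Gamma(f):=\Gamma(f,f),\\
\Gamma_2(f):=\tfrac12\Delta\Gamma(f)-\Gamma(f,\Delta f),
\end{gather*}
and $G$ satisfies $CD(K,\infty)$ if $\Gamma_2(f)\ge K\Gamma(f)$ for all $f$. The curvature matrix $A_\infty(x)$ is a symmetric matrix indexed by $S_1(x)$. By \cite[Theorem 1.2]{CKLP}, the condition $CD(K,\infty)$ holds if and only if $A_\infty(x)\succeq K\,\Id$ for all $x$. We need the entries of $A_\infty(x)$ only for non-weighted graphs, and they are listed in Appendix \ref{sect:appendix}.

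\begin{definition}[logarithmic Sobolev constants]
Let
\[
\cE(f,g):=\langle\Gamma(f,g)\rangle=-\langle f\Delta g\rangle,\qquad \Ent(\rho):=\langle\rho\log\rho\rangle-\langle\rho\rangle\log\langle\rho\rangle .
\]
Then $\alpha=\alpha(G)$ and $\amod=\amod(G)$ are the largest constants such that
\[
\alpha\Ent(f^2)\le\cE(f,f)\qquad\text{and}\qquad\amod\Ent(\rho)\le\cE(\rho,\log\rho)
\]
for all $f:V\to\IR$ and all $\rho:V\to(0,\infty)$.
\end{definition}

One always has $4\alpha\le\amod\le2\lambda_1$ \cite{BT}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $G$ be a non-weighted graph with
\[
K\,\Id\preceq A_\infty(x)\preceq R\,\Id\qquad\text{for all }x\in V,
\]
where $K>0$. Then
\[
\alpha(G)\ge\frac{K}{64\log(2+R)}.
\]
\end{theorem}

The curvature matrix of a Cartesian product is the direct sum of those of the factors \cite[Theorem 1.10]{CKLP}. Hence the hypothesis passes to products with the same $K$ and $R$. Every hypercube has $K=R=2$. One may always take $R=8D$ (see Theorem \ref{thm:structure}), so the bound of \cite{SY} for non-weighted graphs is included, up to a constant factor.

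A lower bound on $\alpha$ has standard consequences. It gives the hypercontractive estimate $\|P_tf\|_q\le\|f\|_2$ for $q\le1+e^{4\alpha t}$ \cite{DSC}. Applied to an indicator function, it shows that at least $\alpha|S|\log(|V|/|S|)$ edges leave any non-empty $S\subset V$. By Theorem \ref{thm:main}, both statements hold with dimension-free constants.

For some graphs the upper curvature bound is automatic. The Bakry-\'Emery theorem then holds in its original form.

\begin{corollary}\label{cor:K23}
Let $G$ be a non-weighted graph with no subgraph $K_{2,3}$. If $G$ satisfies $CD(K,\infty)$ with $K>0$, then $\alpha(G)\ge K/55$.
\end{corollary}

In general the upper bound cannot be dropped, and the logarithm in Theorem \ref{thm:main} cannot be improved. This is shown in Section \ref{sect:sharp}.

\begin{theorem}\label{thm:sharp}
For every $M=2^q$, $q\ge1$, there is a non-weighted graph $G$ of maximal degree at most $74M^2$ such that $\Id\preceq A_\infty(x)\preceq62M\,\Id$ for all $x$, and
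\[
4\alpha(G)\le\amod(G)\le\frac{720}{\log M}.
\]
\end{theorem}

In particular, $CD(1,\infty)$ gives no uniform rate of entropy decay on non-weighted graphs. The examples of M\"unch \cite{Mun} show this for weighted graphs, and show the corresponding fact for Ollivier curvature on non-weighted graphs.

The link between the curvature matrix and the heat flow is the following quantity. It measures how far the moves of the random walk are from commuting.

\begin{definition}[square defect]\label{def:defect}
A \emph{wedge} $W=(y,x,y')$ is an unordered pair of distinct edges $xy$, $xy'$ with a common vertex $x$, its \emph{centre}. Its mass is $\pi(W):=\mu_xp_{xy}p_{xy'}$. A \emph{square} is a cycle on four distinct vertices, possibly with chords. It contains four wedges. A \emph{packing} is a function $\nu\ge0$ on the squares such that
\[
\pi_\nu(W):=\pi(W)-\sum_{C\supset W}\nu(C)\ge0\qquad\text{for all wedges }W.
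\]
The \emph{square defect} of $G$ is
\[
\df=\df(G):=\min_\nu\ \max_{e}\ \frac1{w_e}\sum_{W\ni e}\pi_\nu(W),
\]
where $\nu$ runs over all packings and $e$ over all edges. For $\theta>0$ we put
\[
\ell(\theta):=\log\Bigl(8+\frac{\df+\theta}{p_*}\Bigr).
\]
\end{definition}

Theorem \ref{thm:main} is a combination of the next two theorems. The first holds for all weighted graphs and is proved in Section \ref{sect:LSI}.

\begin{theorem}\label{thm:weighted}
If $G$ satisfies $CD(K,\infty)$ with $K>0$, then $\alpha(G)\ge K/(16\,\ell(K))$.
\end{theorem}

The second describes the non-weighted graphs with bounded curvature matrices. We call a square \emph{isolated} if it has no chord and both of its pairs of opposite vertices have exactly two common neighbours. A wedge is \emph{regular} if it lies in an isolated square, and \emph{singular} otherwise. In a hypercube all wedges are regular. Let $m(G)$ be the largest number of singular wedges containing a given edge.

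\begin{theorem}\label{thm:structure}
Let $G$ be non-weighted and let $R:=\max_x\|A_\infty(x)\|$, with the operator norm. Then
\[
\df(G)\le m(G)\le18R^2+6R\qquad\text{and}\qquad R\le2+4m(G).
\]
\end{theorem}

This is proved in Section \ref{sect:structure}, together with Theorem \ref{thm:main} and Corollary \ref{cor:K23}. We do not know whether Theorem \ref{thm:main} extends to all weighted graphs with $R/p_*$ in place of $R$. However, the square defect can often be estimated directly, as we show in Section \ref{sect:examples}.

\begin{proposition}\label{prop:examples}
\ 
\begin{itemize}
\item[(i)] We always have $\df\le2\max_x\sum_yp_{xy}$.
\item[(ii)] For Cartesian products, $\df(G\times G')\le\max\{\df(G),\df(G')\}$.
\item[(iii)] Let $G$ be the non-weighted Cayley graph of a finite group with respect to a symmetric generating set that is invariant under conjugation. Then $\df\le2$.
\item[(iv)] Let $V\subset\Omega_1\times\dots\times\Omega_n$, and suppose that every jump changes one coordinate and that each coordinate jumps at total rate at most $Q$. Call $i\ne j$ independent if a jump in either coordinate leaves the jump rates of the other unchanged. If each coordinate is independent of all but at most $r$ others, then $\df\le2(r+1)Q$.
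\end{itemize}
\end{proposition}

Part (iv) covers Glauber dynamics for spin systems with finite range interaction. In (ii)--(iv) the bound does not grow with the dimension.

The analytic core of the paper involves no curvature. For a diffusion, the chain rule gives $\langle\rho\,\Gamma(\log\rho)\rangle=\cE(\rho,\log\rho)$, so the integral of this quantity along the heat flow equals $\Ent(\rho)$. On graphs we prove the following substitute in Section \ref{sect:chain}.

\begin{theorem}[averaged chain rule]\label{thm:chain}
Let $\rho:V\to(0,\infty)$ and $\rho_t:=P_t\rho$. Then for every $\theta>0$,
\[
\int_0^\infty\langle\rho_t\,\Gamma(\log\rho_t)\rangle\,dt\le8\,\ell(\theta)\max\Bigl\{\Ent(\rho),\ \frac1\theta\,\cE(\sqrt\rho,\sqrt\rho)\Bigr\}.
\]
\end{theorem}

The same method makes two further results of diffusion theory dimension-free on graphs. The first is the identity $\amod=4\alpha$. Salez, Tikhomirov and Youssef \cite{STY} proved it on graphs up to a factor of order $\log D$ in the non-weighted case; see also \cite{SY}.

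\begin{theorem}\label{thm:upgrade}
Every weighted graph satisfies $4\alpha\le\amod\le15\,\ell(\alpha)\,\alpha$.
\end{theorem}

The second concerns mixing. Let $\tmix(\eps)$ be the first time at which the heat kernel is within total variation distance $\eps$ of $\mu$ from every starting vertex. A sequence of graphs has \emph{cutoff} if $\tmix(1-\eps)/\tmix(\eps)\to1$ for all $\eps\in(0,1/2)$. The \emph{product condition} $\lambda_1\tmix(1/4)\to\infty$ is necessary for cutoff. Salez \cite{Sal2} showed that it is sufficient for non-negatively curved diffusions. The following is proved in Section \ref{sect:cutoff}.

\begin{theorem}\label{thm:cutoff}
Let $G$ satisfy $CD(0,\infty)$ and let $\eps\in(0,1/2)$. Then
\[
\tmix(\eps)-\tmix(1-\eps)\le C_\eps\Biggl(\sqrt{\frac{\ell(\lambda_1)\,\tmix(1-\eps)}{\lambda_1}}+\frac{\ell(\lambda_1)}{\lambda_1}\Biggr),
\]
where $C_\eps$ depends only on $\eps$. In particular, the product condition implies cutoff along any sequence of such graphs for which $\df/p_*$ is bounded and $p_*\tmix(1/4)$ is bounded away from zero.
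\end{theorem}

For earlier criteria on non-negatively curved chains we refer to \cite{Sal1,PS1,PS2}. Blachar, Hermon and Salez \cite{BHS} recently proved that the product condition implies cutoff for sufficiently sparse walks on abelian groups, reversible or not, and that some restriction of this kind is needed. Theorem \ref{thm:cutoff} requires no group structure.

\medskip
\noindent\textbf{Note:} Several ingredients come from earlier work. Symmetric measures on pairs of commuting moves are the basis of the Bochner method of \cite{BCDP,CDP}, which is used there to prove spectral gaps and convexity of the entropy. Inequality \eqref{eq:SY} is taken from \cite{SY}, as is the use of extremal functions to compare $\alpha$ and $\amod$. The first bound on $J_e$ in Lemma \ref{lem:edge} appears in \cite{PS1}. Section \ref{sect:cutoff} follows the varentropy method of \cite{Sal1,Sal2}. In \cite{SY,PS1} the chain rule is recovered from a uniform bound on the ratios $\rho(x)/\rho(y)$ along edges, and this is where the degree enters. We show instead that the edges with a large ratio carry little energy.

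\section{An averaged chain rule}\label{sect:chain}

This section contains the proof of Theorem \ref{thm:chain}. Let $\rho:V\to(0,\infty)$ and $\phi:=\sqrt\rho$. For an edge $e$, write the values of $\phi$ at its ends as $b$ and $b\exp(\sigma)$ with $\sigma\ge0$, and put
\begin{align*}
E_e&:=b^2(e^\sigma-1)^2, & I_e&:=2\sigma b^2(e^{2\sigma}-1),\\
F_e&:=e^\sigma E_e, & J_e&:=2\sigma^2b^2(e^{2\sigma}+1).
\end{align*}
Let $E(\rho):=\sum_ew_eE_e$, and define $I(\rho)$, $F(\rho)$ and $J(\rho)$ in the same way. Then
\[
E(\rho)=\cE(\phi,\phi),\qquad I(\rho)=\cE(\rho,\log\rho),\qquad J(\rho)=\langle\rho\,\Gamma(\log\rho)\rangle .
\]
The quantity $F$ gives extra weight to the edges along which $\phi$ changes by a large factor. We also write $H(\rho):=\Ent(\rho)$, and we omit the argument $\rho$ when it is clear.

\begin{lemma}\label{lem:edge}
We have $4E\le I$. Moreover, for every $L\ge4$,
\[
I\le3LE+3Le^{-L}F\qquad\text{and}\qquad J\le2LI+3L^2e^{-L}F.
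\]
\end{lemma}

\begin{proof}
It suffices to consider a single edge with $\sigma>0$. Since $1\le u\coth u\le1+u$ for $u>0$, we have
\[
4\le\frac{I_e}{E_e}=2\sigma\coth\frac\sigma2\le4+2\sigma,\qquad\frac{J_e}{I_e}=\sigma\coth\sigma\le1+\sigma .
\]
This gives the first claim, and the other two if $\sigma\le L$. If $\sigma>L$, then $I_e\le3\sigma e^{-\sigma}F_e$ and
\[
J_e=2\sigma^2e^{-\sigma}\,\frac{e^{2\sigma}+1}{(e^\sigma-1)^2}\,F_e\le3\sigma^2e^{-\sigma}F_e.
\]
Both $\sigma e^{-\sigma}$ and $\sigma^2e^{-\sigma}$ decrease on $[4,\infty)$, which finishes the proof.
\end{proof}

The next inequality controls $F$. It is the only place in the analysis where squares are used.

\begin{proposition}\label{prop:key}
For every $\rho:V\to(0,\infty)$ and $\phi=\sqrt\rho$,
\[
\Bigl\langle\frac{\Delta\rho\;\Delta\phi}{\phi}\Bigr\rangle\ge p_*F(\rho)-3\,\df\,E(\rho).
\]
\end{proposition}

\begin{proof}
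Write $\phi_x=\phi(x)$. The left-hand side equals
\[
\sum_x\sum_{y,y'}\mu_xp_{xy}p_{xy'}\,\frac{(\phi_y^2-\phi_x^2)(\phi_{y'}-\phi_x)}{\phi_x}.
\]
The terms with $y=y'$ add up to
\[
\sum_{x,y}w_{xy}\,p_{xy}\,(\phi_y-\phi_x)^2\Bigl(1+\frac{\phi_y}{\phi_x}\Bigr)\ge p_*F.
\]
The terms with $y\ne y'$ add up to $\sum_W\pi(W)h(W)$, where
\[
h(y,x,y'):=\frac{(\phi_y-\phi_x)(\phi_{y'}-\phi_x)(\phi_y+\phi_{y'}+2\phi_x)}{\phi_x}.
\]
We need two properties of $h$.

First, the sum of $h$ over the wedges of a square $C$ is non-negative. Let $a,b,c,d$ be the values of $\phi$ on $C$ in cyclic order. The wedge with values $(a,b,c)$ has
\[
h=\frac{ac(a+c)}b-b(a+c)+2b^2-a^2-c^2.
\]
When we add the four cyclic versions of this expression, the squares cancel, and we obtain
\begin{equation}\label{eq:square}
\sum_{W\subset C}h(W)=(a+c)(b+d)\Bigl(\frac{ac}{bd}+\frac{bd}{ac}-2\Bigr)\ge0.
\end{equation}

Second, every wedge satisfies
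\begin{equation}\label{eq:wedge}
h(W)\ge-3\sum_{e\in W}E_e.
\end{equation}
Indeed, if $h(y,x,y')<0$, we may assume that $u:=\phi_y-\phi_x$ and $v:=\phi_x-\phi_{y'}$ are both positive. As $v<\phi_x$, we get
\[
-h(y,x,y')=uv\,\frac{4\phi_x+u-v}{\phi_x}\le4uv+u^2\le3(u^2+v^2).
\]

Now let $\nu$ be a packing that attains the minimum in Definition \ref{def:defect}. By \eqref{eq:square} and \eqref{eq:wedge},
\begin{align*}
\sum_W\pi(W)h(W)&=\sum_C\nu(C)\sum_{W\subset C}h(W)+\sum_W\pi_\nu(W)h(W)\\
&\ge-3\sum_eE_e\sum_{W\ni e}\pi_\nu(W)\ge-3\,\df\,E.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
Since $\frac d{dt}H(\rho_t)=-I(\rho_t)$ and $H(\rho_t)\to0$, we have
\begin{equation}\label{eq:HI}
\int_0^\infty I(\rho_t)\,dt=H(\rho).
\end{equation}
The function $\phi_t:=\sqrt{\rho_t}$ satisfies $\partial_t\phi_t=\Delta\rho_t/(2\phi_t)$. By Proposition \ref{prop:key},
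\[
\frac d{dt}E(\rho_t)=-\Bigl\langle\frac{\Delta\rho_t\;\Delta\phi_t}{\phi_t}\Bigr\rangle\le-p_*F(\rho_t)+3\,\df\,E(\rho_t).
\]
Put $X:=\max\{H(\rho),E(\rho)/\theta\}$ and $\ell:=\ell(\theta)$. We integrate in time and use $4E\le I$ and \eqref{eq:HI}. This gives
\[
\int_0^\infty F(\rho_t)\,dt\le\frac{E(\rho)+\df\,H(\rho)}{p_*}\le\frac{\theta+\df}{p_*}\,X\le e^{\ell}X.
\]
Now apply Lemma \ref{lem:edge} with $L:=2\ell\ge4$. As $Le^{-L/2}\le4e^{-2}<2/3$, we conclude that
\[
\int_0^\infty J(\rho_t)\,dt\le2LH(\rho)+3L^2e^{-L/2}X\le4LX=8\ell X.\qedhere
\]
\end{proof}

\section{Logarithmic Sobolev inequalities}\label{sect:LSI}

We recall two standard consequences of the curvature condition on finite graphs, see, e.g., \cite{LL}. The condition $CD(K,\infty)$ implies
\begin{equation}\label{eq:gradient}
\Gamma(P_tf)\le e^{-2Kt}P_t\Gamma(f),
\end{equation}
and $CD(0,\infty)$ implies
\begin{equation}\label{eq:localP}
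P_t(f^2)-(P_tf)^2\le2t\,P_t\Gamma(f).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
Since $\cE(|f|,|f|)\le\cE(f,f)$, it suffices by continuity to prove $H(\rho)\le16\,\ell(K)E(\rho)/K$ for positive $\rho=\phi^2$. For any function $u$, the Cauchy--Schwarz inequality and $(\phi_x+\phi_y)^2\le2(\rho_x+\rho_y)$ give
\[
\cE(\rho,u)=\sum_{e=xy}w_e(\phi_y-\phi_x)(\phi_x+\phi_y)(u_y-u_x)\le2\sqrt{E(\rho)\,\langle\rho\,\Gamma(u)\rangle}.
\]
Take $u=P_t\log\rho_t$. As $P_t$ is self-adjoint and commutes with $\Delta$, we have $\cE(\rho,u)=I(\rho_t)$. By \eqref{eq:gradient}, we also have $\langle\rho\,\Gamma(u)\rangle\le e^{-2Kt}J(\rho_t)$. Therefore
\begin{equation}\label{eq:SY}
I(\rho_t)\le2e^{-Kt}\sqrt{E(\rho)J(\rho_t)}.
\end{equation}
We integrate in time, and use \eqref{eq:HI}, the Cauchy--Schwarz inequality and Theorem \ref{thm:chain} with $\theta=K$:
\[
H(\rho)^2\le\frac{2E(\rho)}K\int_0^\infty J(\rho_t)\,dt\le\frac{16\,\ell(K)E(\rho)}K\max\Bigl\{H(\rho),\frac{E(\rho)}K\Bigr\}.
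\]
If $H(\rho)\le E(\rho)/K$, there is nothing to prove. Otherwise we divide by $H(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upgrade}]
The first inequality follows from $4E\le I$. For the second, we use the following alternative \cite[Theorem 2.2.3]{SC}. Either $\alpha=\lambda_1/2$, or there is a positive non-constant function $\phi$ with
\[
\langle\phi^2\rangle=1\qquad\text{and}\qquad-\Delta\phi=\alpha\,\phi\log\phi^2.
\]
In the first case, $\amod\le2\lambda_1=4\alpha$. In the second case, put $\rho=\phi^2$. The equation gives
\[
E=\alpha H\qquad\text{and}\qquad\Bigl\langle\frac{\Delta\rho\;\Delta\phi}{\phi}\Bigr\rangle=-\alpha\langle\Delta\rho\,\log\rho\rangle=\alpha I.
\]
With $\ell:=\ell(\alpha)$, Proposition \ref{prop:key} yields
\[
F\le\frac{3\,\df\,E+\alpha I}{p_*}\le e^\ell(3E+I).
\]
We apply Lemma \ref{lem:edge} with $L:=3\ell$. Since $\ell\ge\log8$, we have $9\ell e^{-2\ell}\le1/3$, so
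\[
I\le9\ell E+9\ell e^{-2\ell}(3E+I)\le(9\ell+1)E+\frac I3.
\]
Hence $\amod H\le I\le15\,\ell E=15\,\ell\,\alpha H$, and $H>0$.
\end{proof}

\section{Relations between the spectrum of the curvature matrix and squares}\label{sect:structure}

In this section $G$ is non-weighted, and $c(u,v)$ is the number of common neighbours of two vertices $u\ne v$. A wedge $W=(y,x,y')$ is \emph{closed} if $y\sim y'$, and \emph{open} otherwise. We put $c(W):=c(y,y')$. A regular wedge has $c(W)=2$, so it lies in exactly one square.

\begin{proof}[Proof of Theorem \ref{thm:structure}]
All edge weights and all masses of wedges equal $1/|V|$. Give the weight $1/|V|$ to each isolated square. This packing exhausts the regular wedges, so $\df(G)\le m(G)$.

Fix an edge $e=xy$. The singular wedges containing $e$ are of four types:
\begin{itemize}
\item[(a)] closed wedges;
\item[(b)] open wedges with $c(W)=1$;
\item[(c)] open singular wedges with $c(W)=2$;
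\item[(d)] open wedges with $c(W)\ge3$.
\end{itemize}
Let $n_a,n_b,n_c,n_d$ be their numbers.

The first three types are detected by the off-diagonal entries \eqref{eq:offdiag}. Consider a wedge $(y,x,y')$ with centre $x$. For type (a) we have $A_\infty(x)_{yy'}\le-1$, and for type (b) we have $A_\infty(x)_{yy'}=1$. For type (c), let $z$ be the second common neighbour of $y$ and $y'$. The square $(x,y,z,y')$ is not isolated, so either $z\sim x$, or $z\in S_2(x)$ and $c(x,z)\ge3$. In both cases $A_\infty(x)_{yy'}\ge1/3$. The same argument applies to the wedges with centre $y$ and the row of $A_\infty(y)$ indexed by $x$. Each of the two rows has Euclidean norm at most $R$. Hence
\begin{equation}\label{eq:abc}
n_a+n_b+\frac{n_c}9\le2R^2.
\end{equation}

The last type is detected by the diagonal entries. In \eqref{eq:diagsum}, a wedge of type (b) contributes $-1$, a wedge of type (d) contributes at least $1/3$, and all other open wedges contribute $0$. Therefore $n_d/3-n_b\le2R$. Together with \eqref{eq:abc} this gives
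\[
n_a+n_b+n_c+n_d\le n_a+4n_b+n_c+6R\le18R^2+6R.
\]

For the converse bound, let $m_x$ and $m_y$ count the singular wedges containing $e$ with centre $x$ and with centre $y$. If $(y,x,y')$ is regular, then $A_\infty(x)_{yy'}=0$. If it is singular and $z\in S_2(x)$ is adjacent to $y$ and $y'$, then $(x,y,z)$ is singular too, because it lies in a square that is not isolated. A given $z$ occurs in this way for at most $c(x,z)-1$ vertices $y'$. So \eqref{eq:offdiag} gives
\[
\sum_{y'\ne y}|A_\infty(x)_{yy'}|\le m_x+2m_y.
\]
In \eqref{eq:diag}, each isolated square through $e$ contributes $-\frac12+\frac12=0$. Hence $|A_\infty(x)_{yy}|\le2+\frac12m_x+\frac32m_y$. All absolute row sums of the symmetric matrix $A_\infty(x)$ are therefore at most $2+4m(G)$, and so is its norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $p_*=1$, $\|A_\infty(x)\|\le R$ and $K\le R$. By Theorem \ref{thm:structure},
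\[
\ell(K)\le\log(8+7R+18R^2)\le4\log(2+R).
\]
The result follows from Theorem \ref{thm:weighted}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:K23}]
Any two vertices have at most two common neighbours. In the notation above, this gives $n_d=0$ and $n_a=2c(x,y)\le4$. By \eqref{eq:diagsum} we have $2K\le10-n_b$, so $K\le5$ and $n_b\le10$.

If $(y,x,y')$ is of type (c), then the second common neighbour $z$ of $y$ and $y'$ is adjacent to $x$. Thus $z$ is a common neighbour of $x$ and $y$, and $y'$ is the common neighbour of $x$ and $z$ other than $y$. There are at most two such wedges for each of the two centres, so $n_c\le4$. Hence $\df\le18$, and Theorem \ref{thm:weighted} gives $\alpha\ge K/(16\log31)\ge K/55$.
\end{proof}

\section{Square defect of products, Cayley graphs and spin systems}\label{sect:examples}

\begin{proof}[Proof of Proposition \ref{prop:examples}]
We use repeatedly that $\pi(y,x,y')=w_{xy}p_{xy'}$.

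(i) Take $\nu=0$.

(ii) The product has the vertex measure $\mu_x\mu'_{x'}$, and its rates in the two directions are those of $G$ and $G'$. In the copy $G\times\{x'\}$ we use an optimal packing of $G$ multiplied by $\mu'_{x'}$, and likewise in the copies of $G'$. Every remaining wedge lies in exactly one square of the form $e\times e'$. All four wedges of this square have mass $w_ew'_{e'}$, so this weight exhausts them.

(iii) Let $S$ be the generating set. By conjugation invariance, the neighbours of $x$ form the set $xS=Sx$. Hence $(x,s,t)\mapsto(xs,x,tx)$ is a bijection from $V\times S\times S$ onto the ordered triples $(y,x,y')$ with $y\sim x\sim y'$. The set $V\times S\times S$ is partitioned into classes
\[
\{(x,s,t),\ (xs,s^{-1},t),\ (txs,s^{-1},t^{-1}),\ (tx,s,t^{-1})\},
\]
whose members correspond to the four corners of the closed walk $(x,xs,txs,tx)$. This walk is a square unless $xs=tx$ or $txs=x$. For each class that gives a square, add $1/(2|V|)$ to the weight of that square.

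A wedge has two orderings. For both of them $xs\ne tx$, and $txs=x$ holds exactly when the wedge has the form $(xs,x,xs^{-1})$. Wedges of this form receive no weight. Every other wedge receives $1/(2|V|)$ from each of its orderings and is exhausted. An edge lies in at most two wedges of the exceptional form, so $\df\le2$.

(iv) A wedge $(y,x,y')$ made of jumps in two independent coordinates lies in the square $(x,y,z,y')$ obtained by performing both jumps. Since $p_{yz}=p_{xy'}$, the wedges of this square with centres $x$ and $y$ have the same mass. The same holds for any two adjacent corners. We give the square this common mass as its weight. The remaining wedges through an edge $e$ contribute at most $(r+1)Qw_e$ at each end of $e$.
\end{proof}

\section{Optimality of the dependence on the largest eigenvalue}\label{sect:sharp}

This section is devoted to the proof of Theorem \ref{thm:sharp}. Let $M=2^q$ and $N:=M+q$. For $1\le j\le N$ put
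\[
b_j:=\max\{1,2^{j-M}\},\qquad n_j:=12(b_1+\dots+b_j),
\]
and let $n_0=b_{N+1}=b_{N+2}=0$. For $1\le j\le N$ we then have
\begin{equation}\label{eq:parameters}
b_{j+1}\le2b_j,\qquad M2^{j-N}\le b_j\le M,\qquad n_j\le36M.
\end{equation}
Choose disjoint sets $X_j$ and $Y_j$ with $|X_j|=b_j$ and $|Y_j|=n_j$. Define
\[
V_k:=X_1\times\dots\times X_k\times Y_{k+1}\times\dots\times Y_N\quad(0\le k\le N),\qquad V:=\bigcup_{k=0}^NV_k.
\]
Two vertices are adjacent if they differ in exactly one coordinate. The resulting non-weighted graph $G$ is connected.

Fix $x\in V_k$. Its neighbours in direction $j$ form, together with $x$, a clique. The size $s_j$ of this clique is $b_j$ for $j<k$, it is $b_j+n_j$ for $j\in\{k,k+1\}$, and it is $n_j$ for $j>k+1$. In particular, the degree of $x$ is at most $37MN\le74M^2$. We call the $n_k$ neighbours in $V_{k-1}$ \emph{children}; they lie in direction $k$. We call the $b_{k+1}$ neighbours in $V_{k+1}$ \emph{parents}; they lie in direction $k+1$.

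\begin{lemma}\label{lem:example}
We have $\Id\preceq A_\infty(x)\preceq62M\,\Id$.
\end{lemma}

\begin{proof}
We compute the entries from \eqref{eq:offdiag} and \eqref{eq:diag}. Two neighbours of $x$ in the same direction are adjacent and have no common neighbour in $S_2(x)$, so the corresponding entry is $-1$. Two neighbours in different directions span an isolated square and give the entry $0$, unless one is a child and the other a parent. In that case $x$ is their only common neighbour, and the entry is $1$.

Let $y$ be a neighbour in direction $j$. Then $c(x,y)=s_j-2$, and isolated squares contribute nothing to \eqref{eq:diag}. Every other open wedge containing $xy$ has $c(W)=1$ and contributes $-\frac12$. If $y\in V_k$, there is no such wedge. If $y$ is a child, there is one for each of the $b_{k+1}$ parents of $x$ and each of the $n_{k-1}$ children of $y$. If $y$ is a parent, there is one for each of the $n_k$ children of $x$ and each of the $b_{k+2}$ parents of $y$.

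For $a\in\IR^{S_1(x)}$, let $a_j$, $a_{\rm ch}$ and $a_{\rm pa}$ be its restrictions to direction $j$, to the children and to the parents. Write $\Sigma v$ for the sum of the entries of a vector $v$. We have shown that
\begin{align*}
a^\top A_\infty(x)\,a={}&\sum_j\Bigl(\tfrac32s_j\|a_j\|^2-(\Sigma a_j)^2\Bigr)+2\,(\Sigma a_{\rm ch})(\Sigma a_{\rm pa})\\
&-\tfrac12(b_{k+1}+n_{k-1})\|a_{\rm ch}\|^2-\tfrac12(n_k+b_{k+2})\|a_{\rm pa}\|^2.
\end{align*}
Terms with children are absent if $k=0$, and terms with parents are absent if $k=N$. Since $s_j\le37M$ and $\sqrt{n_kb_{k+1}}\le6M$, the upper bound follows.

For the lower bound, we use $(\Sigma a_j)^2\le s_j\|a_j\|^2$ for $j\ne k+1$. Let $a'$ be the restriction of $a_{k+1}$ to the vertices that are not parents. Then
\begin{align*}
(\Sigma a_{k+1})^2&\le5(\Sigma a_{\rm pa})^2+\tfrac54(\Sigma a')^2\le5b_{k+1}\|a_{\rm pa}\|^2+\tfrac54n_{k+1}\|a'\|^2,\\
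2\,|\Sigma a_{\rm ch}|\,|\Sigma a_{\rm pa}|&\le2b_{k+1}\|a_{\rm ch}\|^2+\tfrac12n_k\|a_{\rm pa}\|^2.
\end{align*}
These estimates bound the quadratic form from below by a diagonal form. By \eqref{eq:parameters}, the coefficient of a child is at least
\[
\tfrac12(n_k-n_{k-1})-\tfrac52b_{k+1}\ge6b_k-5b_k\ge1.
\]
The coefficient of a parent is at least
\[
\tfrac32n_{k+1}-n_k-\tfrac72b_{k+1}-\tfrac12b_{k+2}\ge\tfrac12n_{k+1}-\tfrac92b_{k+1}\ge\tfrac32b_{k+1}\ge1.
\]
The other neighbours in direction $k+1$ have coefficient at least $n_{k+1}/4\ge3$. Any remaining neighbour, in direction $j$ say, has coefficient at least $s_j/2\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
It remains to bound $\amod$. Put $\beta_k:=2^k/(2^{N+1}-1)$, and let $\rho:=\beta_k/\mu(V_k)$ on $V_k$. Then $\langle\rho\rangle=1$, $\beta_N\ge1/2$ and $\beta_{N-i}\le2^{-i}$.

We have $\mu(V_{k-1})/\mu(V_k)=n_k/b_k$. So the value of $\rho$ on $V_k$ is $2n_k/b_k$ times its value on $V_{k-1}$. The edges between these two sets have total weight $n_k\mu(V_k)$. By \eqref{eq:parameters},
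\[
\cE(\rho,\log\rho)\le\sum_{k=1}^N\beta_kn_k\log\frac{2n_k}{b_k}\le36M\sum_{i\ge0}2^{-i}\log(72\cdot2^i)\le360M.
\]
On the other hand, $n_k/b_k=12k$ for $k\le M$, and $n_k/b_k\ge1$ for all $k$. Hence
\[
\frac1{\mu(V_N)}\ge\prod_{k=1}^N\frac{n_k}{b_k}\ge12^MM!\ge(4M)^M.
\]
Since $N+1\le2M\le2^M$, we obtain
\[
\Ent(\rho)=\sum_{k=0}^N\beta_k\log\frac{\beta_k}{\mu(V_k)}\ge\frac M2\log(4M)-\log(N+1)\ge\frac M2\log M.
\]
Therefore $\amod\le720/\log M$.
\end{proof}

\section{The case of non-negative curvature}\label{sect:cutoff}

We prove Theorem \ref{thm:cutoff}. The constant $C_\eps$ may change from line to line. Fix $x\in V$ and let $\rho_t:=P_t(\mathbf 1_x/\mu_x)$. This is the density of the heat kernel from $x$, and it is positive for $t>0$. We write $H(t)$ for $H(\rho_t)$, and similarly for $E$, $I$ and $J$. The function $H(t)$ is non-increasing and at most $\log(1/\mu_x)$. Put $t_0:=\tmix(1-\eps)$.

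The following two estimates are variants of those in \cite{Sal1}.

\begin{lemma}\label{lem:TV}
\ 
\begin{itemize}
\item[(i)] If $t>t_0$, then $H(t)\le\log(2/\eps)+\sqrt{4tJ(t)/\eps}$.
\item[(ii)] If $t>0$ and $\lambda_1r\ge(H(t)+1)/\eps+\log(1/\eps)$, then $\frac12\langle|\rho_{t+r}-1|\rangle\le\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Under the probability measure $\rho_t\mu$, the function $\log\rho_t$ has mean $H(t)$. By \eqref{eq:localP}, evaluated at $x$, its variance is at most $2tJ(t)$. Put $a:=H(t)-\sqrt{4tJ(t)/\eps}$ and $S:=\{\log\rho_t\ge a\}$. Chebyshev's inequality gives $(\rho_t\mu)(S)\ge1-\eps/2$, and clearly $\mu(S)\le e^{-a}$. As $t>t_0$, these two numbers differ by at most $1-\eps$. Hence $e^{-a}\ge\eps/2$.

(ii) Split $\rho_t=\rho'+\rho''$, where $\rho''$ is the restriction of $\rho_t$ to the set where $\log\rho_t>2(H(t)+1)/\eps$. Since $\langle\rho_t\log_+\rho_t\rangle\le H(t)+1$, Markov's inequality gives $\langle\rho''\rangle\le\eps/2$. Moreover, $\|\rho'\|_2\le e^{(H(t)+1)/\eps}$. Therefore
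\[
\tfrac12\langle|\rho_{t+r}-1|\rangle\le\tfrac12e^{-\lambda_1r}\|\rho'\|_2+\langle\rho''\rangle\le\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cutoff}]
Put
\[
\ell:=\ell(\lambda_1),\qquad s:=\sqrt{\ell t_0/\lambda_1}+\ell/\lambda_1,\qquad T:=t_0+s.
\]
Let $t>t_0$ and $\tau>0$ satisfy $t+2\tau\le T$. As $H'=-I$, there is $t'\in[t,t+\tau]$ with $E(t')\le I(t')\le H(t)/\tau$. Theorem \ref{thm:chain}, applied to $\rho_{t'}$ with $\theta=1/\tau$, gives $\int_{t'}^\infty J\le8\,\ell(1/\tau)H(t)$. So there is $t''\in[t+\tau,t+2\tau]$ with $J(t'')\le8\,\ell(1/\tau)H(t)/\tau$. We apply Lemma \ref{lem:TV}(i) at time $t''$ and use $\sqrt{uv}\le u/4+v$. This yields
\[
H(t+2\tau)\le\frac{H(t)}4+\log\frac2\eps+\frac{32\,T\,\ell(1/\tau)}{\eps\tau}.
\]

For $n\ge1$, take $t=t_0+2^{-n}s$ and $\tau=2^{-n-1}s$. Since $1/s\le\lambda_1$, we have $\ell(1/\tau)\le\ell+(n+1)\log2\le(n+1)\ell$. The numbers $H_n:=H(t_0+2^{-n}s)$ therefore satisfy
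\[
H_{n-1}\le\frac{H_n}4+C_\eps\,(n+1)2^n\,\frac{\ell T}s.
\]
They are bounded, so iteration gives $H(T)=H_0\le C_\eps\ell T/s$. This holds for every starting vertex $x$. By Lemma \ref{lem:TV}(ii) and the choice of $s$,
\[
\tmix(\eps)\le T+C_\eps\frac{\ell T}{\lambda_1s}=t_0+s+C_\eps\Bigl(\frac\ell{\lambda_1}+\frac{\ell t_0}{\lambda_1s}\Bigr)\le t_0+C_\eps s.
\]
This is the asserted bound.

Under the assumptions of the last statement, $\ell\le\log(C+C\lambda_1\tmix(1/4))$ with a constant $C$ that is uniform along the sequence. The product condition then gives $\ell/\lambda_1=o(\tmix(1/4))$. As $t_0\le\tmix(1/4)$, we get $s=o(\tmix(1/4))$ for every $\eps\in(0,1/2)$, and cutoff follows.
\end{proof}

\appendix
\section{Explicit entries of the curvature matrix}\label{sect:appendix}

Let $G$ be non-weighted, and let $d_x$ be the degree of $x$. For $y\in S_1(x)$, let $Z_y$ be the set of neighbours of $y$ in $S_2(x)$. By \cite[Proposition 1.13(i)]{CKLP},
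\[
A_\infty(x)=-2\Delta_{S_1(x)}-2\Delta_{S_1'(x)}+\mathbf 1\mathbf 1^\top+\frac{3-d_x}2\,\Id-\frac12\operatorname{diag}\bigl(|Z_y|\bigr)_{y\in S_1(x)}.
\]
Here $\Delta_{S_1(x)}$ is the Laplacian of the subgraph induced by $S_1(x)$, and $\Delta_{S_1'(x)}$ is the Laplacian on $S_1(x)$ with the rates $\sum_{z\in Z_y\cap Z_{y'}}1/c(x,z)$ for $y\ne y'$. Both are taken negative semidefinite.

For $y\ne y'$ this gives
\begin{equation}\label{eq:offdiag}
A_\infty(x)_{yy'}=1-2\cdot\mathbf 1_{\{y\sim y'\}}-\sum_{z\in Z_y\cap Z_{y'}}\frac2{c(x,z)}.
\end{equation}
On the diagonal it gives
\[
A_\infty(x)_{yy}=2c(x,y)+2\sum_{z\in Z_y}\Bigl(1-\frac1{c(x,z)}\Bigr)+1+\frac{3-d_x}2-\frac{|Z_y|}2.
\]
Let $o_{xy}$ be the number of open wedges with centre $x$ that contain the edge $xy$. Then $d_x=1+c(x,y)+o_{xy}$, and hence
\begin{equation}\label{eq:diag}
A_\infty(x)_{yy}=2+\frac32c(x,y)-\frac12o_{xy}+\sum_{z\in Z_y}\Bigl(\frac32-\frac2{c(x,z)}\Bigr).
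\end{equation}
The vertices $z\in Z_y$ correspond to the open wedges $(x,y,z)$ with centre $y$. Adding \eqref{eq:diag} to the same formula with $x$ and $y$ exchanged, we obtain
\begin{equation}\label{eq:diagsum}
A_\infty(x)_{yy}+A_\infty(y)_{xx}=4+3c(x,y)+\sum_{W\ni xy\text{ open}}\Bigl(1-\frac2{c(W)}\Bigr).
\end{equation}

\end{document}
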